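\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{An Elementary Proof of Prescribed Energy Changes\\ in the Elliptic Restricted Three Body Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, without a computer, of the theorem of Capi\'nski and Wodka on orbits of the Planar Elliptic Restricted Three Body Problem which visit a prescribed sequence of energy levels. We show that any finite sequence of real energies is attained exactly, and in the given order, for every mass ratio and every eccentricity in $(0,1)$. The orbits are different from those of the original proof. They stay far from the primaries, where the motion is almost free and the energy, measured in pulsating coordinates, has large oscillations.
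\end{abstract}

\section{Introduction}

The Hamiltonian $H_0$ of the Planar Circular Restricted Three Body Problem is a constant of motion, which we call the energy. If the primaries move on ellipses of eccentricity $\eps>0$, we obtain the elliptic problem (PER3BP), in which $H_0$ is no longer conserved. One can then ask which sequences of values $H_0$ can take along a single orbit, when $\eps$ is arbitrarily small.

Capi\'nski and Wodka \cite{CW} consider the Jupiter--Sun system and an interval of energies close to that of the comet Oterma. Their main theorem says that, for small $\eps$, any finite sequence from this interval is visited by some orbit, up to an error $O(\eps)$. The proof uses interval arithmetic to validate a family of Lyapunov orbits, their invariant manifolds, a transversal homoclinic intersection, a twist condition for the KAM theorem, and the signs of Melnikov sums. The conclusion then follows from the scattering map and shadowing results of \cite{DLS,GLS,CGMM}.

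In this paper we derive the theorem from one explicit solution of the free problem and the intermediate value theorem. The idea is the following. Consider a particle at a large distance $R$, moving along a straight line with angular momentum $\gamma R^2$. The pulsation of the coordinate frame gives it an apparent radial momentum of size about $\eps R|\sin\theta|$, where $\theta$ is the true anomaly of the primaries. Its energy is therefore roughly
\[
R^2\left(\tfrac12\eps^2\sin^2\theta-\gamma\right).
\]
For small $\gamma>0$ the bracket changes sign in every quarter of a revolution of the primaries. For large $R$ the energy thus sweeps repeatedly through any given interval.

We prove the theorem of \cite{CW} in full as it is stated there, with no error term and with no restriction on the masses, the energies or $\eps\in(0,1)$. That statement prescribes the energies and puts no condition on the position of the orbit, and our argument makes essential use of this freedom. The construction in \cite{CW} gives more than the statement records: its orbits stay close to the Lyapunov orbits and their homoclinic connections. We do not reprove this additional property, and our mechanism is not Arnold diffusion along a normally hyperbolic manifold (see Remark \ref{rem:scope}).

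The geometric setting of \cite{CW} goes back to \cite{CGL}, where the hypotheses were checked by non-rigorous numerics. For the Neptune--Triton system, \cite{CG} gives a computer assisted proof of diffusion for an explicit range of eccentricities, together with quantitative and stochastic information. Analytic proofs of a large drift in angular momentum, along orbits close to parabolic ones, are given in \cite{DKRS} for a very small mass ratio and in \cite{GPS} for any unequal masses. We use none of these results. The one ingredient which we borrow is the classical passage between pulsating and inertial coordinates; see \cite{S}, and \cite{SG} for a discussion of the short and long time effects of the eccentricity on the Jacobi integral. We include its derivation.

Section \ref{sec:prel} introduces the PER3BP and the inertial coordinates. Section \ref{sec:mech} describes the mechanism for a free particle. The main result is stated in Section \ref{sec:main} and proved in Section \ref{sec:proof}. The Appendix, which is not needed for the main result, shows that the energies can also be prescribed at returns to the Poincar\'e section used in \cite{CW}.

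\section{Preliminaries}\label{sec:prel}

\subsection{Notations}

We identify $\mathbb{R}^2$ with $\mathbb{C}$, so that $\nabla=\partial_X+i\partial_Y$. A prime stands for $d/d\theta$. Throughout the paper the mass ratio $\mu\in(0,1)$ and the eccentricity $\eps\in(0,1)$ are fixed, and
\[
k=k(\theta):=1+\eps\cos\theta,\qquad \tau=\tau(\theta):=\int_0^\theta\frac{du}{k(u)^2}.
\]
Note that $k\ge1-\eps$, $k'=-\eps\sin\theta$ and $k''=1-k$.

The symbol $O(\cdot)$ refers to a parameter $R\to\infty$. The implied constants can depend on $\mu$, $\eps$ and the prescribed sequence of energies, but not on $R$ or $\theta$.

\subsection{The Planar Elliptic Restricted Three Body Problem}

We use the same coordinates as \cite{CW}. The primaries have masses $m_1=1-\mu$, $m_2=\mu$ and are placed at $a_1=\mu$, $a_2=\mu-1$. With $Z=X+iY$ and $P=P_X+iP_Y$, the Hamiltonian is
\[
H_\eps=\frac{|P-iZ|^2}{2}-\frac{\Omega(Z)}{k},\qquad
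\Omega(Z)=\frac{|Z|^2}{2}+U(Z),\qquad
U(Z)=\sum_{j=1}^2\frac{m_j}{|Z-a_j|}.
\]
The equations of motion are
\begin{equation}\label{eq:ode}
Z'=P-iZ,\qquad P'=-iP-Z+\frac{Z+\nabla U(Z)}{k}.
\end{equation}
We write $\Phi^\eps_t$ for their flow in the extended phase space, with coordinates $(X,Y,P_X,P_Y,\theta)$. All our orbits start at $\theta=0$, so $t=\theta$ along them. The energy is
\begin{equation}\label{eq:H0}
H_0=\frac{|P-iZ|^2}{2}-\Omega(Z)=\frac{|P|^2}{2}-\im(\bar ZP)-U(Z).
\end{equation}

\subsection{Inertial coordinates}

We define $q,v\in\mathbb{C}$ by
\begin{equation}\label{eq:change}
Z=e^{-i\theta}kq,\qquad P=e^{-i\theta}\left(k'q+\frac vk\right).
\end{equation}
These are the position and the velocity in the inertial frame, in which $\tau$ is the physical time and the primaries are at $b_j:=a_je^{i\theta}/k$.

\begin{lemma}\label{lem:inertial}
The system \eqref{eq:ode} is equivalent to
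\begin{equation}\label{eq:inertial}
q'=\frac{v}{k^2},\qquad v'=-\frac1{k^2}\sum_{j=1}^2m_j\frac{q-b_j}{|q-b_j|^3},
\end{equation}
and the energy is
\begin{equation}\label{eq:energy}
H_0=\frac12\left|\frac vk-\eps q\sin\theta\right|^2-\im(\bar qv)-U(Z).
\end{equation}
\end{lemma}

\begin{proof}
Let $w=e^{i\theta}Z=kq$ and $p=e^{i\theta}P=k'q+v/k$. Then \eqref{eq:ode} reads
\[
w'=p,\qquad p'=(1-k)q+\frac{e^{i\theta}\nabla U(Z)}{k}.
\]
The first equation is the same as $q'=v/k^2$. Using it we obtain
\[
p'=k''q+k'q'-\frac{k'v}{k^2}+\frac{v'}{k}=(1-k)q+\frac{v'}{k},
\]
so the second equation becomes $v'=e^{i\theta}\nabla U(Z)$. Since $Z-a_j=e^{-i\theta}k(q-b_j)$, this is \eqref{eq:inertial}. Formula \eqref{eq:energy} follows from \eqref{eq:H0}, because $|P|=|p|$ and $\bar ZP=kk'|q|^2+\bar qv$.
\end{proof}

We have $|b_j|\le1/(1-\eps)$. Hence in the region $|q|\ge2/(1-\eps)$ we have $|q-b_j|\ge|q|/2$. There are no collisions in this region, and
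\begin{equation}\label{eq:far}
|v'|\le\frac{4}{(1-\eps)^2|q|^2},\qquad 0<U(Z)\le\frac{2}{(1-\eps)|q|}.
\end{equation}

\section{Mechanism for the change of energy}\label{sec:mech}

Let
\[
\gamma:=\tfrac14\eps^2(1-\eps)^2 .
\]
If we drop the gravitational terms, then \eqref{eq:inertial} becomes $q'=v/k^2$, $v'=0$. This system has the solutions
\begin{equation}\label{eq:free}
q=R(1+i\gamma\tau),\qquad v=i\gamma R .
\end{equation}
Along them the first two terms of \eqref{eq:energy} add up to $R^2Q(\theta)$, where
\[
Q(\theta):=\frac12\left|\frac{i\gamma}{k}-\eps(1+i\gamma\tau)\sin\theta\right|^2-\gamma .
\]

\begin{lemma}\label{lem:sign}
We have $Q(\theta)<0$ for $\theta\in\pi\mathbb{Z}$ and $Q(\theta)>0$ for $\theta\in\frac\pi2+\pi\mathbb{Z}$.
\end{lemma}

\begin{proof}
If $\sin\theta=0$, then
\[
Q=\gamma\left(\frac{\gamma}{2k^2}-1\right)\le\gamma\left(\frac{\eps^2}{8}-1\right)<0.
\]
If $\sin\theta=\pm1$, then the number under the modulus has real part $\mp\eps$, so $Q\ge\frac12\eps^2-\gamma>0$.
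\end{proof}

\section{Statement of the main result}\label{sec:main}

For $R>0$ consider the point of the extended phase space
\[
x_R:=\left((1+\eps)R,\;0,\;0,\;\frac{\gamma R}{1+\eps},\;0\right).
\]
By \eqref{eq:change}, it corresponds to $q=R$, $v=i\gamma R$ at $\theta=0$.

\begin{theorem}[Main theorem]\label{th:main}
Let $\mu,\eps\in(0,1)$ and let $h_1,\dots,h_N$ be arbitrary real numbers. For every sufficiently large $R$ the orbit of $x_R$ is defined and free of collisions for $t\in[0,N\pi]$, and there are times $0<t_1<\dots<t_N<N\pi$ such that
\[
H_0\left(\Phi^\eps_{t_n}(x_R)\right)=h_n\qquad\text{for }n=1,\dots,N.
\]
\end{theorem}

In \cite{CW}, $\mu$ is the mass ratio of the Jupiter--Sun system, and $I(\mathcal X)$ denotes the energy of the Lyapunov orbit around $L_1$ which crosses $\{Y=0\}$ at $X=\mathcal X$. The main theorem of that paper is the following.

\begin{corollary}\label{cor:CW}
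There is an $\mathcal M>0$ with the following property. For any $\mathcal X_1,\dots,\mathcal X_N$ in $[-0.95,-0.95+10^{-9}]$ and all sufficiently small $\eps>0$, one can find a point $x^\eps$ and times $t_1^\eps,\dots,t_N^\eps$ for which
\[
\left|H_0\left(\Phi^\eps_{t_n^\eps}(x^\eps)\right)-I(\mathcal X_n)\right|<\eps\mathcal M\qquad\text{for }n=1,\dots,N.
\]
\end{corollary}

\begin{proof}
Apply Theorem \ref{th:main} with $h_n=I(\mathcal X_n)$. The left hand side is then zero, so we can take $\mathcal M=1$ and any $\eps\in(0,1)$.
\end{proof}

The Lyapunov orbits enter the statement only through the real numbers $I(\mathcal X_n)$, so we need no information about them. The times we obtain are increasing, and the range of admissible $\eps$ does not depend on the sequence.

\begin{remark}\label{rem:scope}
Along any orbit we have
\[
H_\eps-H_0=\frac{\eps\cos\theta}{k}\,\Omega,\qquad
\frac{d}{d\theta}H_\eps=-\frac{\eps\sin\theta}{k^2}\,\Omega .
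\]
Inside a fixed compact set without collisions, a change of $H_0$ of order one therefore takes a time at least of order $1/\eps$. The orbits of \cite{CW} accumulate their change of energy in this slow way. Ours do not remain in a fixed compact set as $\eps\to0$. They have $\eps\Omega$ large, and their change of energy comes from the pulsation of the frame in which $H_0$ is defined. A version of Corollary \ref{cor:CW} which also confined the orbit to a compact set independent of $\eps$ would not follow from our argument.
\end{remark}

\section{Proof of the main result}\label{sec:proof}

The proof has two steps. In Section \ref{sec:bounds} we compare the orbit of $x_R$ with the free motion \eqref{eq:free}. In Section \ref{sec:end} we use the sign changes of $Q$ to find the times $t_n$.

\subsection{Bounds for distant orbits}\label{sec:bounds}

\begin{lemma}\label{lem:approx}
For sufficiently large $R$ the orbit of $x_R$ is defined and free of collisions on $[0,N\pi]$, and
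\[
H_0\left(\Phi^\eps_\theta(x_R)\right)=R^2Q(\theta)+O(R^{-1})\qquad\text{for }\theta\in[0,N\pi].
\]
\end{lemma}

\begin{proof}
Take $R\ge4/(1-\eps)$. Let $J$ be the largest subinterval of $[0,N\pi]$ containing $0$ on which the solution exists and satisfies $|q|>R/2$. By \eqref{eq:far}, on $J$ we have $v'=O(R^{-2})$ and $U=O(R^{-1})$. Integrating first $v'$ and then $q'=v/k^2$, we obtain
\begin{equation}\label{eq:approx}
v=i\gamma R+O(R^{-2}),\qquad q=R(1+i\gamma\tau)+O(R^{-2})\qquad\text{on }J,
\end{equation}
with constants independent of $J$.

For large $R$ this gives $\re q\ge3R/4$ on $J$. It also shows that $q$ and $v$ are bounded on $J$. The solution thus stays in a compact subset of $\{|q|>R/2\}$, where the vector field is smooth. By maximality, $J=[0,N\pi]$.

We now substitute \eqref{eq:approx} into \eqref{eq:energy}. The first two terms of \eqref{eq:energy} form a quadratic form in $(q,v)$ with bounded coefficients, so their sum is $R^2Q(\theta)+O(R\cdot R^{-2})$. The last term is $O(R^{-1})$.
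\end{proof}

\subsection{Proof of the main theorem}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $h(\theta):=H_0(\Phi^\eps_\theta(x_R))$. By Lemmas \ref{lem:sign} and \ref{lem:approx}, for each $n=1,\dots,N$ we have
\[
h\big((n-1)\pi\big)\to-\infty,\qquad h\big((n-\tfrac12)\pi\big)\to+\infty\qquad\text{as }R\to\infty .
\]
Hence for all sufficiently large $R$
\begin{equation}\label{eq:ineq}
h\big((n-1)\pi\big)<h_n<h\big((n-\tfrac12)\pi\big)\qquad\text{for }n=1,\dots,N.
\end{equation}
Since $h$ is continuous, there is a $t_n\in\big((n-1)\pi,(n-\frac12)\pi\big)$ with $h(t_n)=h_n$. These intervals are disjoint and arranged in increasing order, which finishes the proof.
\end{proof}

\begin{remark}
The inequalities \eqref{eq:ineq} are strict, so the conclusion holds for all initial points in a neighbourhood of $x_R$.
\end{remark}

\appendix

\section{Prescribed energies on the section $\{Y=0\}$}

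The times in Corollary \ref{cor:CW} are not restricted, but in the proof given in \cite{CW} they are returns to $\{Y=0,\,X<0\}$. We show that this can be arranged as well, if the straight line \eqref{eq:free} is replaced by a large circle. Taking $\delta=\eps$ below gives Corollary \ref{cor:CW} with such return times.

\begin{theorem}
Let $\mu,\eps\in(0,1)$, $\delta>0$ and $h_1,\dots,h_N\in\mathbb{R}$. There exist a point $x$ and times $0<t_1<\dots<t_N$ such that the orbit of $x$ is free of collisions on $[0,t_N]$, crosses $\{Y=0,\,X<0\}$ transversally at each $t_n$, and
\[
\left|H_0\left(\Phi^\eps_{t_n}(x)\right)-h_n\right|<\delta\qquad\text{for }n=1,\dots,N.
\]
\end{theorem}

\begin{proof}
We start from $q=R$, $v=iR^{-1/2}$ at $\theta=0$, and rescale by $\xi=q/R$, $\eta=R^{1/2}v$, $s=R^{-3/2}\tau$. For $\frac12\le|\xi|\le2$ the system \eqref{eq:inertial} becomes
\[
\frac{d\xi}{ds}=\eta,\qquad
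\frac{d\eta}{ds}=-\sum_{j=1}^2m_j\frac{\xi-b_j/R}{|\xi-b_j/R|^3}=-\frac{\xi}{|\xi|^3}+O(R^{-1}).
\]
Without the error term the solution is $\xi=e^{is}$, $\eta=ie^{is}$. By Gronwall's inequality, for large $R$ the true solution exists for $s\in[0,N\pi]$ and differs from this one by $O(R^{-1})$. In this range there are no collisions, and
\[
q=Re^{is}+O(1),\qquad v=O(R^{-1/2}),\qquad \bar qv=iR^{1/2}+O(R^{-1/2}).
\]
Expanding the square in \eqref{eq:energy} and using \eqref{eq:far}, we obtain
\[
H_0=\tfrac12\eps^2|q|^2\sin^2\theta-R^{1/2}+O(R^{-1/2}).
\]
If $Y=0$, then $q=e^{i\theta}X/k$, so $|q|^2\sin^2\theta=(\im q)^2$. Therefore
\begin{equation}\label{eq:section}
H_0=E(\theta)+O(R^{-1/2})\quad\text{whenever }Y=0,\qquad
\text{where } E:=\tfrac12\eps^2(\im q)^2-R^{1/2}.
\end{equation}

The function $E$ is continuous. It equals $-R^{1/2}+O(1)$ at $s=(n-1)\pi$, and $\frac12\eps^2R^2+O(R)$ at $s=(n-\frac12)\pi$. For large $R$ there is thus a time $\theta_n$ between these two moments with $E(\theta_n)=h_n$. This equality implies that $\im q(\theta_n)=O(R^{1/4})$.

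On $[\theta_n,\theta_n+7]$ the variable $s$ increases by $O(R^{-3/2})$, so this interval ends before $s=n\pi$. In particular, these $N$ intervals are disjoint and arranged in increasing order. We have
\[
(\arg Z)'=\frac{\im(\bar qv)}{k^2|q|^2}-1=-1+O(R^{-3/2}).
\]
Since $7>2\pi$, the orbit crosses $\{Y=0,\,X<0\}$ transversally at some $t_n\in[\theta_n,\theta_n+7]$.

Finally, $q'=O(R^{-1/2})$, so
\[
E(t_n)-E(\theta_n)=O(R^{1/4}\cdot R^{-1/2})=O(R^{-1/4}).
\]
By \eqref{eq:section} the energy at $t_n$ is $h_n+O(R^{-1/4})$, and it remains to take $R$ large.
\end{proof}

\end{document}
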